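# The Adams conjecture for ABV-packets of classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hazeltine conjectured that the local theta correspondence preserves ABV-packets when the difference of ranks is large, and proved this for general linear groups. We prove it for symplectic–even orthogonal and unitary dual pairs, and we determine the whole target packet. For these pairs and for general linear groups, we replace "large" by a weaker rank condition under which microlocal multiplicities are preserved. We also show that some condition is necessary, which disproves several further conjectures of Hazeltine.

## 1. Introduction

### Setting

Let $F$ be a finite extension of $\mathbb Q_p$. We consider dual pairs $(G,H)$ of three kinds: symplectic–even orthogonal (in either order), unitary–unitary, and $(\mathrm{GL}_n,\mathrm{GL}_m)$. We call the first two kinds *classical*.

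Let $\alpha=2\beta+1\ge1$ be the dimension of the standard representation of $\widehat H$ minus that of $\widehat G$. Write $\Theta_\beta(\pi)$ and $\theta_\beta(\pi)$ for the big and small theta lifts of an irreducible representation $\pi$ of $G$. In the classical case $H$ may lie in either Witt tower.

As in [H], we use the local Langlands correspondence $\pi\mapsto(\phi_\pi,\eta_\pi)$, which is needed to define the packets. We take it in the form of [AG, §3]. We twist the parameters of $G$ and $H$ by the inverses of the splitting characters $\chi_V$ and $\chi_W$, and we suppress these characters, also in parabolic induction.

Let $\nu$ be the norm character. The *segment* $[a,b]$ is $\nu^{(a+b)/2}\otimes S_{b-a+1}$, and $[a]=[a,a]$. For an $L$-parameter $\phi$ of $G$ put
$$\phi^\beta=\phi^\vee+[-\beta]+[-\beta+1]+\dots+[\beta].$$
Here $\phi^\vee$ is the (conjugate) dual, which equals $\phi$ in the classical case. In [H], $\phi^\beta$ and $\theta_\beta$ are denoted $\phi_\alpha$ and $\theta_{-\alpha}$.

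The representation $\pi$ determines a simple perverse sheaf $P(\pi)$ on a Vogan variety. Let $m_\phi(\pi)$ be the multiplicity of the conormal bundle of the orbit of $\phi$ in its characteristic cycle. The ABV-packet, taken over all pure inner forms, is
$$\Pi^{\rm ABV}_\phi=\{\pi: m_\phi(\pi)\neq0\}.$$
This agrees with the definition by vanishing cycles [CFMMX, CHL+].

### Previous results

Adams [Ad] conjectured that theta lifting preserves Arthur packets. Mœglin [Mo] proved this for large $\alpha$. Bakić and Hanzer [BH2] found the exact range for symplectic–even orthogonal pairs. By [CHL+], which assumes a twisted Kazhdan–Lusztig hypothesis, these results carry over to ABV-packets of parameters of Arthur type.

For arbitrary parameters, the best results I know are Hazeltine's.

* For general linear groups, $\theta_\beta(\Pi^{\rm ABV}_\phi)\subset\Pi^{\rm ABV}_{\phi^\beta}$ under the hypothesis of Theorem B(1) below [H, Theorem 1.4].
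* On the going-down tower, $\theta_\beta(\pi)$ lies in the $L$-packet of $(\phi_\pi)^\beta$, hence in its ABV-packet [H, Lemma 1.3].

The large-rank statement for classical pairs is left open as [H, Conjecture 3.7(1)].

### New results

Put $I=\beta+\mathbb Z$. For $i\in I$, let $r_i(\phi)$ be the number of segments of $\phi$ that contain both $i$ and $i+1$.

**Theorem A.** *Let $(G,H)$ be any of the pairs above. Let $\pi$ and $\phi$ have the same infinitesimal parameter, and suppose $\theta_\beta(\pi)\ne0$. Assume*
$$r_i(\phi)=r_i(\phi_\pi)\quad\text{for all } i\in I \text{ with } i\ge\beta \text{ or } i\le-\beta-1.\tag{$*$}$$
*Then $m_{\phi^\beta}(\theta_\beta(\pi))=m_\phi(\pi)$. In particular, $\theta_\beta(\pi)\in\Pi^{\rm ABV}_{\phi^\beta}$ if and only if $\pi\in\Pi^{\rm ABV}_\phi$.*

**Theorem B.**

1. *Suppose that every $\nu^i$ with $i\in I$ in the infinitesimal parameter of $\phi$ has $|i|\le\beta$. Then $\Pi^{\rm ABV}_{\phi^\beta}$ consists exactly of the nonzero lifts of members of $\Pi^{\rm ABV}_\phi$, together with their twists by $\det$ if $H$ is orthogonal.*
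2. *For every $\alpha\ge1$, every nonzero lift of $\pi$, on either tower, lies in $\Pi^{\rm ABV}_{(\phi_\pi)^\beta}$.*

**Theorem C.**

1. *For every $\alpha\geq1$ there are a parameter $\phi$ of $\mathrm{GL}_{16}(F)$ and $\pi\in\Pi^{\rm ABV}_\phi$ with $\theta_\beta(\pi)\notin\Pi^{\rm ABV}_{\phi^\beta}$.*
2. *There are a parameter $\phi$ of $\mathrm{Sp}_{32}(F)$, a representation $\pi\in\Pi^{\rm ABV}_\phi$ and a pair of Witt towers with the following property. On both towers, $\theta_\beta(\pi)$ is nonzero for all $\alpha\geq 1$, and it lies in $\Pi^{\rm ABV}_{\phi^\beta}$ for $\alpha=3$ but not for $\alpha=5$.*

So parts (1) and (4) of [H, Conjecture 3.7] hold for our classical pairs, while parts (2) and (3) are false. Conjectures 4.4 and 4.5(2) of [H], on general linear groups, are also false. We do not settle Conjecture 3.7(5). We do not treat metaplectic groups, for which [H] only postulates a theory of ABV-packets.

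In Examples 3.14 and 3.15 of [H], condition $(*)$ holds exactly for $\alpha\ge5$ and $\alpha\ge1$ respectively. These are the exact thresholds recorded there for the Arthur packets.

### Method

We construct a functor $\mathsf R$ from a Fourier transform and restriction to a slice. It preserves microlocal multiplicities for simple geometric reasons. The main work is to show that it inverts the theta correspondence.

The construction is suggested by the relation between Fourier transform and Aubert duality [EM], and by the hook-type Whittaker models dual to the theta correspondence [GW]. Splitting off a Jordan chain also appears in [H, §4.4]. We use the Kazhdan–Lusztig multiplicity formula only for $\mathrm{GL}_n$.

## 2. Vogan varieties

Let $X=\bigoplus_{i\in I}X_i$ be a finite-dimensional graded complex vector space.

* In the linear case, $K(X)$ is the group of graded automorphisms of $X$. The spaces $V(X)$ and $V^*(X)$ consist of the endomorphisms of degree $1$ and $-1$.
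* In the classical case, $X$ carries a nondegenerate form pairing $X_i$ with $X_{-i}$. It is symmetric if $I=\mathbb Z$ and alternating otherwise. Then $K(X)$ consists of the graded isometries, and $V(X)$, $V^*(X)$ of the skew-adjoint maps of degree $\pm1$.

The trace form puts $V(X)$ and $V^*(X)$ in duality. We write $V_{\rm GL}$ for the linear version when both occur.

Orbits in $V(X)$ correspond to multisegments, symmetric under $i\mapsto-i$ in the classical case. Write $C\le C'$ if $C\subset\overline{C'}$. An orbit is determined by the ranks of the maps $x^j:X_i\to X_{i+j}$, and these ranks are monotone for $\le$. The rank of $x:X_i\to X_{i+1}$ is $r_i$.

In the linear case stabilizers are connected. In the classical case the component group has one factor $\mathbb Z/2$ for each $a$ such that $[-a,a]$ occurs. So a simple equivariant perverse sheaf is $IC(C,\eta)$, where $\eta=(\eta_a)$ is a family of signs. We write $m_C(P)$ for the multiplicities in the characteristic cycle of $P$.

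For an infinitesimal parameter $\lambda$, let $X_i$ be its $\nu^i$-isotypic part. The Vogan variety and its group factor as
$$V_\lambda=V(X)\times V^\flat,\qquad K_\lambda=K(X)\times K^\flat .$$
The factors marked $\flat$ come from the other constituents of $\lambda$. They do not change when segments in $I$ are added. Simple objects are exterior products, and their microlocal multiplicities are products.

For symplectic groups we use the full orthogonal group on the dual side. Representations then correspond to the objects on which $-1$ acts trivially. We write $A_\phi$ for the component group of the stabilizer in $K_\lambda$.

A *twist* of a sheaf is its tensor product with a character of $\pi_0(K_\lambda)$. Twisting multiplies the sign of each summand $\rho\otimes S_r$ by $c_\rho^{\,r}$, for some signs $c_\rho$. It does not change characteristic cycles. A change of Whittaker datum is a twist.

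## 3. Geometric lemmas

### The functor $\mathsf R$

Equivariant complexes on $V(X)$ are conic, because $K(X)$ contains the torus acting by $z^{2i}$ on $X_i$. Let $\mathcal F$ be the Fourier–Sato transform, with stalks
$$(\mathcal F\mathcal G)_y=H^*_c(\{x:\operatorname{Re}\operatorname{tr}(xy)\le0\},\mathcal G).$$
It is an equivalence and respects exterior products. The shift $\mathcal F[\dim V]$ preserves perversity, and it preserves characteristic cycles under $T^*V=V\times V^*=T^*V^*$ [Br, KSc].

Fix $\gamma\in I$ with $\gamma>0$ and $X_i=0$ for $|i|\ge\gamma$. Let $L=L^\gamma$ have dimension one in each degree $-\gamma,\dots,\gamma$. Put $X'=X\oplus L$, $K=K(X)$ and $K'=K(X')$.

Fix $y_L\in V^*(L)$ with $y_L^{2\gamma}\neq0$. Its stabilizer $Z\subset K(L)$ is $\{\pm1\}$ in the classical case and $\mathbb C^\times$ in the linear case. Define
$$\iota:V^*(X)\to V^*(X'),\quad y\mapsto y\oplus y_L,\qquad \mathsf R=\mathcal F^{-1}\iota^*\mathcal F .$$
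So $\mathsf R$ takes $K'$-equivariant complexes on $V(X')$ to $(K\times Z)$-equivariant complexes on $V(X)$. For an orbit $C\subset V(X)$, write $C\oplus0$ for the orbit in $V(X')$ that contains it.

**Lemma 1.**

(a) *$\mathsf R$ is exact on perverse sheaves and sends each simple object to a simple object or to zero. It induces a bijection from the simple objects it does not kill onto all simple $(K\times Z)$-equivariant perverse sheaves.*

(b) *$m_C(\mathsf RP)=m_{C\oplus0}(P)$ for every orbit $C$ and every equivariant perverse sheaf $P$.*

(c) *If $x$ lies in the open orbit of $V(X)$, then $(x,y_L)$ has an open $K'$-orbit in the conormal bundle of $K'x$.*

*Proof.* Let $U\subset V^*(X')$ be the open set where $y^{2\gamma}\ne0$. For $y\in U$, the line $X'_\gamma$ generates a Jordan chain $L'$ of length $2\gamma+1$.

This chain has a canonical $y$-stable graded complement. In the linear case it is $\bigoplus_i\ker(y^{i+\gamma}|_{X'_i})$. In the classical case it is $L'^\perp$. Indeed $L'$ is nondegenerate, since $\langle y^jl,y^{2\gamma-j}l\rangle=\pm\langle l,y^{2\gamma}l\rangle\neq0$ for $0\ne l\in X'_\gamma$.

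The triple consisting of $L'$, its complement and $y|_{L'}$ depends algebraically on $y$. Such triples form the homogeneous space $K'/(K\times Z)$. Hence
$$U\cong K'\times^{K\times Z}V^*(X).\tag{1}$$
So $\iota^*[\dim V(X)-\dim V(X')]$ is restriction to $U$ followed by an equivalence of categories of equivariant perverse sheaves. The three shifts cancel, and (a) follows.

Let $B=Ky\subset V^*(X)$ be the orbit dual to $C$, and put $B'=K'\iota(y)$. By (1), $B$ and $B'$ have the same codimension. The conormal space of $B'$ at $\iota(y)$ is $\{x':[x',\iota(y)]=0\}$. It contains $\{x\oplus0:[x,y]=0\}$, and the dimensions agree, so the two are equal. Therefore $B'$ is dual to $C\oplus0$.

The equivalence given by (1) matches the multiplicities along $B$ and $B'$. This proves (b). For $y=0$, the conormal bundle of $B'$ is $K'\times^{K\times Z}V(X)$, which gives (c). ∎

### Trace functions

Let $g$ be a group element of finite order. For an equivariant complex $\mathcal G$, let $\chi_g(\mathcal G)$ be the function on the fixed space $V^g$ given by the alternating trace of $g$ on stalks. These functions determine the class of $\mathcal G$ in the Grothendieck group.

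For a $g$-stable locally closed semialgebraic set $Y$, the Lefschetz formula reads
$$\operatorname{tr}(g,H_c^*(Y,\mathcal G))=\int_{Y^g}\chi_g(\mathcal G).$$
All integrals are with respect to the compactly supported Euler characteristic. It follows that $\chi_g(\mathcal F\mathcal G)=\mathcal F(\chi_g\mathcal G)$, where on the right $\mathcal F$ is the corresponding transform of conic functions on $V^g$. We also write $\mathsf R$ for the resulting operator on invariant functions.

**Lemma 2.** *In the classical case let $X=(D\oplus D^*)\perp X^0$, with $D$ and $D^*$ graded and isotropic. Let $u\in V_{\rm GL}(D)\subset V(X)$. Write $\operatorname{res}$ for restriction to $u+V(X^0)$ or to $u+V(X^0\oplus L)$. Then $\operatorname{res}\circ\mathsf R=\mathsf R\circ\operatorname{res}$ on Grothendieck groups.*

*Proof.* Let $T=\mathbb C^\times$ act by $z$, $z^{-1}$ and $1$ on $D$, $D^*$ and $X^0\oplus L$. The integral of a $T$-invariant function equals its integral over the fixed points. So, on the functions $\chi_g$ with $g\in K(X^0)\times Z$, the transform $\mathcal F$ commutes with restriction to $T$-fixed subspaces. So does $\iota^*$.

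The fixed subspace of $V(X')$ is $V_{\rm GL}(D)\times V(X^0\oplus L)$. On it our functions are sums of exterior products of conic functions. There $\mathcal F^{-1}\iota^*\mathcal F$ acts as $1\otimes\mathsf R$. ∎

### Adding a singleton

**Lemma 3.** *Let $j\in I$, with $j\ge1$ in the classical case. For an orbit $C$, put $C^+=C+[j]$ in the linear case and $C^+=C+[j]+[-j]$ in the classical case. If $r_i(C_1)=r_i(C_2)$ for $i=j-1$ and $i=j$, then*
$$m_{C_1^+}(IC(C_2^+,\eta))=m_{C_1}(IC(C_2,\eta)).$$

*Proof.* Let $\widetilde X$ be the enlarged space, so $\widetilde X_j=X_j\oplus\mathbb C$. The components $x_{j-1}:X_{j-1}\to X_j$ and $x_j:X_j\to X_{j+1}$ are unconstrained coordinates on $V(X)$.

Let $\Sigma\subset V(X)$ and $\widetilde\Sigma\subset V(\widetilde X)$ be the smooth loci where these two components have the given ranks. Near $C_1$ and $C_1^+$, the two sheaves are supported on $\Sigma$ and $\widetilde\Sigma$. So we may compute the multiplicities there.

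At $x\in\Sigma$, the normal space of $\Sigma$ in $\widetilde\Sigma$ is
$$\operatorname{Hom}(X_{j-1}/\ker x_{j-1},\mathbb C)\oplus\operatorname{Hom}(\mathbb C,\operatorname{im}x_j).$$
It is swept out by the off-diagonal blocks of $\mathfrak{gl}(X_j\oplus\mathbb C)$. Hence the action map $K(\widetilde X)\times\Sigma\to\widetilde\Sigma$ is smooth.

The preimage of $C^+$ is $K(\widetilde X)\times C$, and the component groups of $C$ and $C^+$ agree. Smooth pullback preserves intersection complexes up to shift, and it preserves microlocal multiplicities. ∎

### Langlands strata

Here we work in the classical case. A segment $[a,b]$ is *positive*, *centred* or *negative* according to the sign of $a+b$. A multisegment is positive if all its segments are. This is an open condition on $V_{\rm GL}$, since the union and nonempty intersection of two linked positive segments are positive.

Write an orbit as $(\mathfrak m;\phi_0)=\mathfrak m+\phi_0+\mathfrak m^\vee$, with $\mathfrak m$ positive and $\phi_0$ a sum of centred segments. Such a $\phi_0$ is the open orbit for its support.

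For a graded space $D$ put $\deg D=\sum i\dim D_i$. For $x\in C$, let $X^-$ be the sum of the negative segments of $x$. Put $w(C)=(\deg X^-,\dim X^-)$, ordered lexicographically. This invariant is additive in direct sums.

Let $p(\mathfrak a,\mathfrak b)$ be the Euler characteristic of the stalk of $IC(\mathfrak b)$ at $\mathfrak a$ on $V_{\rm GL}$. The next lemma is a form of the Harder–Narasimhan stratification; compare [Lu].

**Lemma 4.**

(a) *If $C\le C'$, then $w(C)\le w(C')$. If equality holds, the two orbits have the same centred part, and their positive parts have the same support.*

(b) *Let $\mathfrak m,\mathfrak m'$ be positive with the same support, and let $P=IC((\mathfrak m';\phi_0),\eta)$. The class of the stalk of $P$ at $(\mathfrak m;\phi_0)$ is $\pm p(\mathfrak m,\mathfrak m')\,\eta$, with a sign depending only on $\phi_0$ and the support. Moreover $m_{(\mathfrak m;\phi_0)}(P)=m_{\mathfrak m}(IC(\mathfrak m'))$.*

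*Proof.* Regard $(X,x)$ as a quiver representation. The submodules of $[a,b]$ are the $[c,b]$, and its quotients are the $[a,c]$. So nonzero quotients of $X^-$ have negative degree, and submodules of $X/X^-$ have nonnegative degree.

Hence every submodule $D$ has $\deg D\ge\deg X^-$, with equality only if $D\supset X^-$. Thus $X^-$ is the unique submodule minimizing $(\deg,\dim)$. Having a submodule of given graded dimension is a closed condition on $x$. This proves (a).

Fix the graded dimension of $X^-$, and let $S$ be the corresponding union of orbits. Consider the smooth variety of pairs $(x,D)$, where $D$ is an isotropic submodule of that graded dimension. It maps properly to $V(X)$, and $S$ is open in its image by (a).

Over $S$ each fibre is one point, and it is reduced because $\operatorname{Hom}(X^-,X/X^-)=0$. So
$$S\cong K\times^{K_D}S_D,$$
where $K_D$ is the stabilizer of a fixed $D$ and $S_D=\{x:X^-=D\}$.

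An extension of segments splits if the submodule has smaller centre than the quotient. Therefore $S_D$ is the preimage of (positive locus) $\times$ (open orbit) under the linear surjection
$$\{x:xD\subset D\}\longrightarrow V_{\rm GL}(X/D^\perp)\times V(D^\perp/D),$$
and orbits correspond to orbits. So $P|_{S_D}$ is, up to a fixed shift, the pullback of $IC(\mathfrak m')\boxtimes\eta$. This gives (b). ∎

## 4. The functor $\mathsf R$ on the open orbit

We stay in the classical case. Let $\phi=\sum_{a\ge0}n_a[-a,a]$ be the open orbit of $V(X)$, with signs $\eta_a$. Put $\tilde\eta_a=(-1)^{2a}\eta_a$.

Let $a_0=0$ if $I=\mathbb Z$. Otherwise let $a_0=-\frac12$, and put formally $n_{a_0}=1$ and $\tilde\eta_{a_0}=-1$. We define two enhanced orbits in $V(X')$.

**(D)** Take the orbit $\phi^\gamma$, with sign $\tilde\eta_a$ for every $a\geq0$ with $n_a>0$. If $n_{a_0}=0$, both signs are allowed on the new segment $[0]$.

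**(U)** Suppose $n_{a_0}>0$. Let $k\ge a_0$ be maximal such that, for all $a_0\le a<k$,
$$n_a\text{ is odd},\qquad n_{a+1}>0,\qquad\tilde\eta_{a+1}=-\tilde\eta_a .$$
Take the orbit
$$\sum_{k+2\le|i|\le\gamma}[i]\;+\;\begin{cases}\phi+[-k-1,k+1]&n_k\text{ odd},\\ \phi-[-k,k]+[-k-1,k]+[-k,k+1]&n_k\text{ even}.\end{cases}$$
Its sign at $a$ is $-\tilde\eta_a$ for $0\le a\le k$, and $\tilde\eta_a$ for $a>k$ with $n_a>0$. If $n_k$ is odd, its sign at $k+1$ is $\tilde\eta_k$. This is consistent, by maximality of $k$.

**Proposition 5.** *The two simple objects $P$ with $\mathsf RP=IC(\phi,\eta)\boxtimes(\text{a character of }Z)$ are those given by* (D) *and* (U).

*Proof.* Write $X=\bigoplus_{a\geq 0} M_a\otimes S_{2a+1}$, with $M_a$ orthogonal of dimension $n_a$. Let $x$ be the corresponding point of the open orbit. Choose a reflection $\rho_a\in\mathrm O(M_a)$ whenever $n_a>0$. The group $\Gamma=\prod\langle\rho_a\rangle\times Z$ maps isomorphically onto the component group of the stabilizer of $x$ in $K\times Z$.

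**Step 1: a formula for the stalk at $x$.** Identify $M_a$ with the lowest graded piece of $M_a\otimes S_{2a+1}$. These pieces span a complement to $xX$. So a normal slice to $K'x$ is $x+N$, where $N$ has coordinates
$$v_a\in\operatorname{Hom}(L_{-a-1},M_a)\quad(0\le a<\gamma),\qquad t_a\in\operatorname{Hom}(L_{-a-1},L_{-a})\quad(a_0\le a<\gamma).$$
The other components are determined by skew-adjointness. Let $M$ be the space of the $v_a$. Normalize the $t_a$ so that the covector $y_L$ is $f=\sum t_a$.

We claim that every $K'$-invariant function $h$ satisfies
$$(\mathsf Rh)(x)=(-1)^{\sum_{a\geq0}2an_a}\sum_{t:\ t_a\in\{0,1\}}(-1)^{\sum t_a}\int_{v\in M}h(x+v+t).\tag{2}$$

By linearity we may take $h=\chi_1(P)$ with $P$ perverse. Lemma 1(b) gives
$$(\mathsf Rh)(x)=(-1)^{\dim V(X)}m_{K'x}(P).$$
By Lemma 1(c), $y_L$ is a generic conormal vector. So $(-1)^{\dim K'x}m_{K'x}(P)$ equals $h(x)$ minus the integral of $h$ over the Milnor fibre of $f$ on the slice. The signs combine as in (2), because
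$$\dim K'x-\dim V(X)=\dim xX=\sum_{a\geq0} 2an_a .$$

The grading torus of $L$ acts on $N$ with positive weights, and $f$ is homogeneous. So the difference above equals $\int_{f=0}h-\int_{f=1}h$, taken over the whole slice.

Now integrate first over $M$. The resulting function of $t$ is invariant under $K(L)^\circ$, hence under the coordinate torus. So it is a combination of indicator functions of coordinate subspaces. On such an indicator function, both $\int_{f=0}-\int_{f=1}$ and the alternating sum in (2) give $1$ for the zero subspace and $0$ otherwise. This proves (2).

For $g\in\Gamma$, decompose $X=X^{(1)}\oplus X^{(2)}$ into eigenspaces, with $g$ acting by the same scalar on $X^{(1)}$ and $L$. Then
$$V(X')^g=V(X^{(1)}\oplus L)\times V(X^{(2)}),\qquad \chi_g(\mathsf R\mathcal G)=(\mathsf R\otimes1)\chi_g(\mathcal G).$$
Apply (2) to $X^{(1)}$ and use the Lefschetz formula. We obtain an identity of virtual representations of $\Gamma$:
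$$[(\mathsf R\mathcal G)_x]=\pm\kappa\otimes\sum_{t:\ t_a\in\{0,1\}}(-1)^{\sum t_a}[H_c^*(x+M+t,\mathcal G)].\tag{3}$$
Here $\kappa=\prod_a\det(\operatorname{Hom}(L_{-a-1},M_a))^{2a}$, so $\kappa(\rho_a)=(-1)^{2a}$.

Fix a character $\epsilon=\pm1$ of $Z$. Let $\mu_\gamma(\mathcal G)$ be the multiplicity of $\tilde\eta\boxtimes\epsilon$ in the sum in (3). By Lemma 1(a), $\pm\mu_\gamma(\mathcal G)$ is the coefficient in $[\mathcal G]$ of a single simple object $P_\gamma$. As $\epsilon$ varies, $P_\gamma$ runs over the two objects we want.

**Step 2: a recursion.** For $b\in I$ with $0\le b\le\gamma$ put
$$Y_b=L^b\oplus\bigoplus_{0\le a<b}M_a\otimes S_{2a+1}.$$
Define $\mu_b$ and $P_b$ on $V(Y_b)$ in the same way. Step 1 applies when $b>0$.

The initial cases are immediate. For $b=0$ the variety is a point and $P_0=\epsilon$. For $b=\frac12$ the variety is a line. Then $P_{1/2}$ is the skyscraper at $0$ if $\epsilon=1$, and is $IC([-\frac12,\frac12],-1)$ if $\epsilon=-1$.

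Embed $V(Y_b)\times M_b\times\mathbb C$ in $V(Y_{b+1})$ by
$$(z,v,t)\mapsto z+x|_{M_b\otimes S_{2b+1}}+(v,t),$$
where $(v,t)$ are the coordinates $(v_b,t_b)$. Let $K(Y_b)$ act on $L_{\pm(b+1)}$ as it acts on $L_{\pm b}$. This action fixes $t$.

For $t=0,1$, push $\mathcal G$ forward with compact supports along $M_b$. If $n_b>0$, take the part where $\rho_b$ acts by $\tilde\eta_b$. Let $\Phi\mathcal G$ be the resulting class for $t=0$ minus that for $t=1$. It is a $K(Y_b)$-equivariant class, and by Fubini
$$\mu_{b+1}=\mu_b\circ\Phi .$$
To identify $P_{b+1}$, it suffices to find a simple object on which $\mu_{b+1}$ is nonzero. Write $P_b=IC(O,\xi)$.

*Case (i): $O$ does not contain $[-b,b]$, or $n_b=0$, or $\xi_b=\tilde\eta_b$.* Let $\mathcal G$ be the simple object on
$$O+n_b[-b,b]+[b+1]+[-b-1]$$
with signs $\xi$ and $\tilde\eta_b$. Its stalk at $(z,v,t)$ vanishes unless $(v,t)=0$ and the ranks of $z$ are at most those of $O$. On $O$, the class $\Phi\mathcal G$ is $\pm\xi$. So $P_b$ has coefficient $\pm1$ in $\Phi\mathcal G$, and $P_{b+1}=\mathcal G$.

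*Case (ii): $O$ contains $[-b,b]$, $n:=n_b>0$, and $e:=\xi_b=-\tilde\eta_b$.* By induction $O$ is the open orbit. Indeed, only the initial cases and the odd subcase below produce a segment of maximal length.

Fix $z\in O$. Then $\pm\mu_{b+1}(\mathcal G)$ is the multiplicity of $\xi$ in $(\Phi\mathcal G)_z$. The space of pairs $(v,t)$ is the multiplicity space of $[-b,b]$ in $z+x|_{M_b\otimes S_{2b+1}}$. It carries a nondegenerate quadratic form $q$, for which $M_b$ is orthogonal to the $t$-axis.

Put $O'=\sum_{0\le a<b}n_a[-a,a]$. The point $(z,v,t)$ lies in
$$\begin{aligned}
O_0&=O'+(n+1)[-b,b]+[b+1]+[-b-1]&&\text{if }(v,t)=0,\\
O_1&=O'+(n-1)[-b,b]+[-b-1,b]+[-b,b+1]&&\text{if }(v,t)\ne0,\ q=0,\\
O_2&=O'+n[-b,b]+[-b-1,b+1]&&\text{if }q\ne0.
\end{aligned}$$
So $\mu_{b+1}$ vanishes on extensions by zero from all other orbits.

Let $\mathcal G$ be the extension by zero of an irreducible local system on $O_j$. Reflections on the segments of $O'$ fix $(v,t)$. So $\mu_{b+1}(\mathcal G)=0$ unless its signs at $a<b$ are the $\xi_a$, which we now assume. Call its signs at $b$ and $b+1$, where defined, $c$ and $c'$.

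Let $\rho=\rho_b$. Let $s\in K(Y_b)$ be $-1$ on the summand $[-b,b]$ of $z$ and $1$ on its orthogonal complement. Then $s$ sends $(v,t)$ to $(-v,t)$. We need the multiplicity of the character $\omega$ with values $(1,-e,e,-1)$ on $(1,\rho,s,\rho s)$ in
$$T_j(g)=\int_{M_b^g\times\{0\}}\chi_g(\mathcal G)-\int_{M_b^g\times\{1\}}\chi_g(\mathcal G).$$

The following facts determine $T_j$.

* The first integral is the value at the origin, by scaling.
* The fixed spaces $M_b^g$ have dimensions $n,\ n-1,\ 0,\ 1$.
* The quadric $q(v,1)=0$ in $M_b^g$ has Euler characteristic $2$ if $\dim M_b^g$ is odd, and $0$ otherwise.
* The trace of $g$ is read off from its determinants on the multiplicity spaces of centred segments. The multiplicity space of $[-b,b]$ is the whole space for $O_0$, is $(v,t)^\perp/\mathbb C(v,t)$ for $O_1$, and is $(v,t)^\perp$ for $O_2$. On $O_2$, the elements $s$ and $\rho s$ act by $-1$ on $[-b-1,b+1]$.

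We obtain:

| | $1$ | $\rho$ | $s$ | $\rho s$ | multiplicity of $\omega$ |
|---|---|---|---|---|---|
| $T_0$ | $1$ | $c$ | $c$ | $1$ | $0$ |
| $T_1$, $n$ even | $0$ | $-2c$ | $0$ | $-2$ | $(1+ce)/2$ |
| $T_1$, $n$ odd | $-2$ | $0$ | $0$ | $-2$ | $0$ |
| $T_2$, $n$ odd | $1$ | $-c$ | $-c'$ | $cc'$ | $(1+ce)(1-c'e)/4$ |

If $n$ is even, $P_{b+1}$ is therefore the intersection complex of $O_1$ with $c=e=-\tilde\eta_b$. If $n$ is odd, it is that of $O_2$ with $c=-\tilde\eta_b$ and $c'=\tilde\eta_b$. In both cases the boundary orbits contribute nothing to $\mu_{b+1}$.

**Step 3: conclusion.** Suppose $n_{a_0}=0$, or $I=\mathbb Z$ and $\epsilon=\eta_0$, or $I\neq\mathbb Z$ and $\epsilon=1$. Then case (i) applies at every step, and we get (D). Otherwise case (ii) applies for $0\le b\le k$ and case (i) afterwards, and we get (U). ∎

## 5. Theta lifts for classical pairs

For a multisegment $\mathfrak m$, let $M(\mathfrak m)$ be the standard module of the general linear group and $L(\mathfrak m)$ its Langlands quotient. The factors of $M(\mathfrak m)$ may be ordered by decreasing right endpoints. For $\mathfrak m$ positive and $\tau$ tempered, $L(\mathfrak m;\tau)$ is the unique irreducible quotient of $M(\mathfrak m)\rtimes\tau$.

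Put $\mathfrak z_i=[i]+\dots+[\gamma]$ and $\zeta_i=L(\mathfrak z_i)$, which is a character. Lifts with different indices are taken in one Witt tower. We use the following known results.

**(T1) Howe duality and conservation** [GT, SZ]. Nonzero lifts of distinct representations of $G$ are distinct. For $\alpha\ge1$, a representation $\sigma$ of $H$ is a lift from at most one pure inner form of $G$. If $H$ is orthogonal, $\sigma$ and $\sigma\otimes\det$ are not both lifts from $G$.

**(T2) Consequences of Kudla's filtration** ([Ku]; see [AG, §5] and [BH1]).

1. Let $\delta$ be essentially square-integrable with positive exponent. If $\pi$ is a quotient of $\delta\rtimes\pi_0$ with $\pi_0$ irreducible, then $\Theta_\beta(\pi)$ is a quotient of $\delta\rtimes\Theta_\beta(\pi_0)$. (The only exceptional segments for the filtration end at $-\beta-1$, so they are not positive.)
2. If $\theta_\beta(\pi)\ne0$ and $\gamma>\beta$, there is a nonzero map $\Theta_\gamma(\pi)\to\zeta_{\beta+1}^\vee\rtimes\theta_\beta(\pi)$.
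3. If $\theta_j(\pi)$ is a nonzero quotient of $\nu^j\rtimes\sigma$ with $\sigma$ irreducible, then either $\sigma=\theta_{j-1}(\pi)$ or $\pi$ is a subquotient of some $\nu^{j}\rtimes\pi_0$.

In the last alternative, $\nu^j$ occurs in the infinitesimal parameter of $\pi$, since infinitesimal parameters are compatible with parabolic induction.

**(T3) Chen–Zou** [CZ, §6]. If $\gamma\neq1$ and $\nu^{\pm(\gamma+1)}$ do not occur in the cuspidal support of $\pi$, then $\Theta_\gamma(\pi)$ is irreducible or zero. Lifts are nonzero in the stable range, so $\Theta_\gamma(\pi)$ is irreducible for large $\gamma$.

**(T4) Atobe–Gan** [AG, Theorems 4.1, 4.3, 4.5]. Let $\tau$ be tempered and $\gamma$ large. Up to a twist, the enhanced parameter of $\theta_\gamma(\tau)$ has the same $\flat$-part as that of $\tau$, and its part in $I$ is given by (D) or (U).

We explain the translation. Form (D) is the going-down lift. Form (U) is the going-up lift, with $l(\tau)=2k+1$ in the notation of [AG]. There the sign of a summand $\rho\otimes S_r$ is multiplied, up to a twist, by the root number of $\rho\otimes S_r\otimes S_j$. Here $j=2k+2$ for (U). For (D), $j=0$ if $I=\mathbb Z$ and $j=1$ otherwise. This root number is $(-1)^{\min(r,j)}$ for $\rho=1$, and has the form $c_\rho^{\,r}$ for other $\rho$.

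The sign at $k+1$ follows from the alternating condition of [AG], applied to the first lift. For $k=-\frac12$ it is $-1$, because the value of the character on the centre distinguishes the two towers. The same comparison gives the initial condition $\eta_{1/2}=-1$ for $k\ge\frac12$. When $n_k$ is even, one first removes the copies of $[-k,k]$, and this gives the same signs.

Bakić and Hanzer [BH1] describe all lifts explicitly. We need only the following part of their description, for which we give a short proof. Write $\pi=L(\mathfrak m+\mathfrak m^\flat;\tau)$, where $\mathfrak m$ consists of the segments in $I$.

**Lemma 6.** *Let $\gamma$ be large, and write $\theta_\gamma(\tau)=L(\mathfrak n;\tau')$.*

(a) *$\theta_\gamma(\pi)=L(\mathfrak m'+\mathfrak m^\flat;\tau')$, where $L(\mathfrak m')$ is a subquotient of $M(\mathfrak m)\times L(\mathfrak n)$.*

(b) *If $\theta_\beta(\pi)\ne0$, then $\theta_\gamma(\pi)$ is obtained from $\theta_\beta(\pi)$ by adding $\mathfrak z_{\beta+1}$ to its Langlands data.*

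(c) *If $\theta_\beta(\pi)\ne0$, then the parameters of $\pi$ and $\theta_\beta(\pi)$ have the same segments in $I$ not contained in $[-\beta,\beta]$.*

*Proof.* (a) By (T2.1) and (T3), $\theta_\gamma(\pi)$ is a quotient of $M(\mathfrak m^\flat)\times M(\mathfrak m)\times L(\mathfrak n)\rtimes\tau'$. So it is a quotient of $M(\mathfrak m^\flat)\times L(\mathfrak m')\rtimes\tau'$ for some subquotient $L(\mathfrak m')$ of $M(\mathfrak m)\times L(\mathfrak n)$. Since $\mathfrak m'\ge\mathfrak m+\mathfrak n$, it is positive. This proves (a).

(b) The character $\zeta_i$ commutes with $L([a,b])$ under parabolic induction unless $b=i-1$ or $a=\gamma+1$ [MW, Lemme I.6.3]. We claim that if all segments of $\mathfrak p$ end at or below $\gamma$, then
$$\zeta_i\times M(\mathfrak p)\ \text{ is a quotient of }\ M(\mathfrak z_i+\mathfrak p).\tag{4}$$

Write $\mathfrak p=\mathfrak p'+\mathfrak p''$, where $\mathfrak p'$ consists of the segments ending above $i$. Then $\zeta_i\times M(\mathfrak p)\cong M(\mathfrak p')\times\zeta_i\times M(\mathfrak p'')$. This is a quotient of
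$$M(\mathfrak p')\times\zeta_{i+1}\times\nu^i\times M(\mathfrak p'')\cong\zeta_{i+1}\times M(\mathfrak p+[i]).$$
So (4) follows by descending induction on $i$.

By (T2.2) and (T3), $\theta_\gamma(\pi)$ embeds in $\zeta_{\beta+1}^\vee\rtimes\theta_\beta(\pi)$. Hence it is a quotient of $\zeta_{\beta+1}\rtimes\theta_\beta(\pi)$ [AG, Lemma 2.2]. Now (4) gives (b).

(c) Write $\mathfrak m=\mathfrak m_1+\mathfrak m_2$, where $\mathfrak m_1$ consists of the segments ending above $\beta$. Put $\pi_2=L(\mathfrak m_2+\mathfrak m^\flat;\tau)$. By (T2.1), $\theta_\beta(\pi_2)$ and $\theta_\beta(\tau)$ are nonzero.

By (b), $\mathfrak n$ contains $\mathfrak z_{\beta+1}$. So $k+1\le\beta$ in case (U). In both cases $\mathfrak n-\mathfrak z_{\beta+1}$ is supported in $[-\beta,\beta]$, and $\tau,\tau'$ have the same segments not contained in $[-\beta,\beta]$.

By (a) and (b), $\theta_\beta(\pi_2)=L(\mathfrak p+\mathfrak m^\flat;\tau')$ with $\mathfrak p$ supported in $[-\beta,\beta]$. By (T2.1) and the proof of (b), $\theta_\gamma(\pi)$ is a quotient of
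$$M(\mathfrak m_1)\times\zeta_{\beta+1}\times M(\mathfrak p+\mathfrak m^\flat)\rtimes\tau'\cong\zeta_{\beta+1}\times M(\mathfrak m_1+\mathfrak p+\mathfrak m^\flat)\rtimes\tau'.$$
So (4) and (b) give $\theta_\beta(\pi)=L(\mathfrak m_1+\mathfrak p+\mathfrak m^\flat;\tau')$. ∎

## 6. Proofs of Theorems A and B

In the linear case, $\theta_\beta(\pi)$ has parameter $(\phi_\pi)^\beta$ [Mi]. Transposition identifies the Vogan varieties of $\phi$ and $\phi^\vee$, so $m_\phi(\pi)=m_{\phi^\vee}(\pi^\vee)$. Condition $(*)$ is invariant under duality. We make this identification from now on and omit the duals.

Fix an infinitesimal parameter $\lambda$. Let $\gamma$ be large enough for the finitely many representations involved. Extend $\mathsf R$ by the identity on $V^\flat$.

**Proposition 7.** *For every $\pi$ with infinitesimal parameter $\lambda$, the sheaf $\mathsf RP(\theta_\gamma(\pi))$ is $P(\pi)$, up to a twist and a character of $Z$. Every simple $P$ with $\mathsf RP\ne0$ is some $P(\theta_\gamma(\pi))$ or, for symplectic–orthogonal pairs, its twist by the determinant of the dual group.*

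*Proof.* **Linear case.** Let $P=IC(C\oplus0)$. By Lemma 1, $m_C(\mathsf RP)=1$, so $\mathsf RP=IC(C_1)$ with $C\le C_1$. Also $m_{C_1\oplus0}(P)=1$, so $C_1\oplus0\le C\oplus0$. Comparing ranks gives $C_1=C$. The second assertion follows from Lemma 1(a).

**Classical case, Step 1.** We show that the stalk of $\mathsf RP(\theta_\gamma(\pi))$ at the orbit of $\phi_\pi$ contains a twist of $\eta_\pi$.

By (T4) and Lemma 6(a), the $\flat$-factors agree up to a twist, so we drop them. Use the notation of Lemma 6. Let $(\phi',\eta')$ be the parameter of $\tau'$, and put $P=IC((\mathfrak m';\phi'),\eta')$.

Write $X=(D\oplus D^*)\perp X^0$, where $D$ carries $u\in V_{\rm GL}(D)$ of type $\mathfrak m$. Let $\mathcal G$ be the restriction of $P$ to $u+V(X^0\oplus L)$. Let $O=(\mathfrak n;\phi')$ and $Q=IC(O,\eta')=P(\theta_\gamma(\tau))$.

By (T4) and Proposition 5, $\mathsf RQ=IC(\phi_\tau,\eta'')\boxtimes\epsilon$, where $\eta''$ is a twist of $\eta_\tau=\eta_\pi$. By Lemmas 2 and 1(a), the multiplicity of $\eta''\boxtimes\epsilon$ in the class of our stalk is, up to sign, the coefficient of $Q$ in $[\mathcal G]$.

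This coefficient depends only on the restriction of $\mathcal G$ to the open set $\Omega=\bigcup_{O_1\ge O}O_1$. Suppose $O_1\subset\Omega$ lies in the support of $\mathcal G$. By Lemma 4(a), $w(O)\le w(O_1)$ and
$$w(\mathfrak m+\mathfrak m^\vee)+w(O_1)\le w(\mathfrak m';\phi')=w(\mathfrak m+\mathfrak m^\vee)+w(O).$$
So $O_1=(\mathfrak n_1;\phi')$, where $\mathfrak n_1$ has the same support as $\mathfrak n$. For positive $\mathfrak n_2$ with that support, the restriction of $IC((\mathfrak n_2;\phi'),\eta')$ to $\Omega$ is supported on such orbits too, again by Lemma 4(a).

Define integers $c(\mathfrak n_2)$ by requiring
$$p(\mathfrak m+\mathfrak n_1,\mathfrak m')=\sum_{\mathfrak n_2}c(\mathfrak n_2)\,p(\mathfrak n_1,\mathfrak n_2)$$
for all $\mathfrak n_1$ with the support of $\mathfrak n$. If $\mathfrak n_1$ is positive, only positive $\mathfrak n_2$ contribute. Comparing stalks by Lemma 4(b), we get on $\Omega$
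$$[\mathcal G]=\pm\sum_{\mathfrak n_2\text{ positive}}c(\mathfrak n_2)\,[IC((\mathfrak n_2;\phi'),\eta')].$$

For general linear groups, $[M(\mathfrak a):L(\mathfrak b)]=(-1)^{\dim\mathfrak b}p(\mathfrak a,\mathfrak b)$, where $\dim \mathfrak b$ is the dimension of the orbit [CG, §8.6]. Also $M(\mathfrak m+\mathfrak n_1)=M(\mathfrak m)\times M(\mathfrak n_1)$ in the Grothendieck group. Hence
$$c(\mathfrak n)=\pm[M(\mathfrak m)\times L(\mathfrak n):L(\mathfrak m')].$$
This is nonzero by Lemma 6(a), which completes Step 1.

**Step 2: counting.** For each parameter $\phi$, let $\mathcal T_\phi$ be the set of simple $P$ such that the support of $\mathsf RP$ is the orbit closure of $\phi$. By Lemma 1(a), $|\mathcal T_\phi|=2|A_\phi|$.

Let $\mathcal L_\phi$ be the set of all $P(\theta_\gamma(\pi))$ with $\phi_\pi=\phi$, over all pure inner forms of $G$ and $H$. For symplectic–orthogonal pairs, include also their twists by the determinant. If $H$ is orthogonal, this twist corresponds to $\sigma\mapsto\sigma\otimes\det$. If $H$ is symplectic, it changes the action of $-1$.

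By (T1), the sets $\mathcal L_\phi$ are pairwise disjoint, and each has $2|A_\phi|$ elements:

* If $G$ is unitary, there are $|A_\phi|$ representations and two towers.
* If $G$ is orthogonal, there are $|A_\phi|$ representations and two twists.
* If $G$ is symplectic, there are $|A_\phi|/2$ representations, two towers and two twists.

Step 1 gives $\mathcal L_\phi\subset\bigcup_{\phi_1\ge\phi}\mathcal T_{\phi_1}$. Assume by descending induction that $\mathcal T_{\phi_1}=\mathcal L_{\phi_1}$ for all $\phi_1>\phi$. Disjointness gives $\mathcal L_\phi\subset\mathcal T_\phi$, and counting gives equality.

This proves the second assertion. It also shows that $\mathsf RP(\theta_\gamma(\pi))$ is an intersection complex on the orbit of $\phi_\pi$. Step 1 identifies its local system. ∎

**Proof of Theorem A.** By Lemma 6(c), or by [Mi] in the linear case, $\pi$ and $\theta_\beta(\pi)$ have the same $r_i$ in the range of $(*)$. Hence so do $\phi^\beta$ and $\theta_\beta(\pi)$.

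Add the singletons $[j]$ with $\beta<|j|\le\gamma$, applying Lemma 3 at each step. By Lemma 6(b), or by [Mi], this turns $\theta_\beta(\pi)$ into $\theta_\gamma(\pi)$. With Lemma 1(b) and Proposition 7 we get
$$m_{\phi^\beta}(\theta_\beta(\pi))=m_{\phi^\gamma}(\theta_\gamma(\pi))=m_\phi\big(\mathsf RP(\theta_\gamma(\pi))\big)=m_\phi(\pi).\qquad∎$$

**Proof of Theorem B.** Condition $(*)$ is trivial for $\phi=\phi_\pi$, which gives (2). Under the hypothesis of (1), both sides of $(*)$ vanish. So all nonzero lifts, and their determinant twists, lie in $\Pi^{\rm ABV}_{\phi^\beta}$.

Conversely, let $\sigma\in\Pi^{\rm ABV}_{\phi^\beta}$. Let $\sigma_j$ be obtained from $\sigma$ by adding to its parameter the singletons $[i]$ with $\beta<|i|\le j$. By Lemmas 3 and 1(b),
$$m_\phi(\mathsf RP(\sigma_\gamma))=m_{\phi^\beta}(\sigma)\ne0 .$$
By Proposition 7, $\sigma_\gamma=\theta_\gamma(\pi)$ for some $\pi\in\Pi^{\rm ABV}_\phi$, possibly after replacing $\sigma$ by $\sigma\otimes\det$ when $H$ is orthogonal.

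In the linear case, comparing parameters gives $\sigma=\theta_\beta(\pi)$. In the classical case, $\sigma_j$ is a quotient of $\nu^j\rtimes\sigma_{j-1}$, and $\nu^j$ does not occur in $\lambda$ for $j>\beta$. Repeated use of (T2.3) gives $\sigma=\theta_\beta(\pi)$. ∎

## 7. Counterexamples

Put
$$\mathfrak a=2[1,2]+2[2,4]+2[3]+2[4,5],$$
$$\mathfrak b=[1,4]+[2,5]+[1,2]+[2,3]+[3,4]+[4,5].$$
Then $m_{\mathfrak a}(IC(\mathfrak b))=1$. This is the Kashiwara–Saito singularity [KSa, CFK]. Both multisegments are invariant under $i\mapsto6-i$.

**Lemma 8.** *Let $\mathfrak s=[4]+[5]+\dots+[j]$ with $j\ge4$. Then $m_{\mathfrak a+\mathfrak s}(IC(\mathfrak b+\mathfrak s))=0$.*

*Proof.* We have $r_i(\mathfrak a)=r_i(\mathfrak b)$ for $i\ge4$. So by Lemma 3 we may take $\mathfrak s=[4]$.

Let $U_1,U_2,U_3,U_4\cong\mathbb C^2$ and $U_5=\mathbb C$ be the multiplicity spaces of $[1,2]$, $[2,4]$, $[3]$, $[4,5]$ and $[4]$. The graded pieces $X_1,\dots,X_5$ are
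$$U_1,\quad U_1\oplus U_2,\quad U_2\oplus U_3,\quad U_2\oplus U_4\oplus U_5,\quad U_4 .$$
The normal space to the orbit $\mathfrak a+[4]$ is the sum of the extension spaces between its linked segments. So a normal slice, of dimension $18$, is given by
$$x_1(u_1)=(u_1,Au_1),\qquad x_2(u_1,u_2)=(u_2,Bu_1),$$
$$x_3(u_2,u_3)=(u_2,Cu_3,C'u_3),\qquad x_4(u_2,u_4,u_5)=u_4+Du_2 .$$

For $\mathfrak b+[4]$, the ranks of the composites of one, two, three and four consecutive maps are $(2,3,3,2)$, $(1,2,1)$, $(1,1)$ and $0$. Its orbit closure is defined by the corresponding inequalities. On the slice they become
$$\operatorname{rk}\binom AB\le1,\quad\operatorname{rk}\binom C{C'}\le1,\quad\operatorname{rk}(D\ \ C)\le1,\quad\binom C{C'}B=0,\quad DA=0 .$$
These conditions hold exactly when there are lines $\ell_i\subset U_i$, for $1\le i\le4$, with
$$A\in\operatorname{Hom}(U_1/\ell_1,\ell_2),\qquad B\in\operatorname{Hom}(U_1/\ell_1,\ell_3),$$
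$$\binom C{C'}\in\operatorname{Hom}(U_3/\ell_3,\ell_4\oplus U_5),\qquad D\in\operatorname{Hom}(U_2/\ell_2,\ell_4).$$

So the slice of the orbit closure is the proper image of a vector bundle of rank $5$ over $(\mathbb P^1)^4$. By the decomposition theorem, its intersection complex is a shifted summand of the direct image of the constant sheaf.

A covector at the origin in the singular support of this direct image must annihilate some fibre of the bundle. Such covectors form a set of dimension at most $4+13=17<18$. Hence the conormal space of the origin does not occur in the characteristic cycle. ∎

**Proof of Theorem C.** (1) Translate $\mathfrak a$ and $\mathfrak b$ so that $4$ moves to $-\beta$. Let $\phi^\vee$ and $\phi_\pi^\vee$ be these translates. Then $\pi\in\Pi^{\rm ABV}_\phi$. Lemma 8 with $j=4+2\beta$ gives $\theta_\beta(\pi)\notin\Pi^{\rm ABV}_{\phi^\beta}$. The statement is true for $\alpha=0$, so monotonicity in $\alpha$ fails as well.

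(2) Take the two even orthogonal towers with a fixed discriminant character $\chi_V\ne1$. Let $\pi=L(\mathfrak b;1)$, where $1$ is the trivial representation of $\mathrm{Sp}_0$. In our twisted normalization, $\phi_\pi=\mathfrak b+\mathfrak b^\vee+\chi_V$. Put $\phi=\mathfrak a+\mathfrak a^\vee+\chi_V$. By Lemma 4(b), $m_\phi(\pi)=1$.

The infinitesimal parameter of $\pi$ does not contain $\nu^0$. By Lemma 6, applied to the pair $(\mathrm O_{32},\mathrm{Sp}_{32})$, $\pi$ is therefore not a lift from dimension $32$ in either tower. The two first occurrence dimensions add up to $68$ [SZ], so both equal $34$.

Thus $\theta_\beta(\pi)\neq0$ on both towers for all $\beta\ge0$. Lemma 6(c) shows that $\theta_0(\pi)$ has parameter $\phi_\pi+[0]$. By Lemma 6(b), $\theta_\beta(\pi)$ then has parameter $(\phi_\pi)^\beta$. Lemma 4(b) gives
$$m_{\phi^\beta}(\theta_\beta(\pi))=m_{\mathfrak a+[1]+\dots+[\beta]}\big(IC(\mathfrak b+[1]+\dots+[\beta])\big).$$
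For $\beta=1$ this equals $1$, by Lemma 3. For $\beta=2$ it equals $0$, by Lemma 8 and the symmetry $i\mapsto6-i$. ∎
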